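\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[The splitting method for almost every initial datum]
{On the splitting method for the nonlinear Schr\"odinger equation with almost every initial datum in $H^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

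\begin{abstract}
We study the classical Lie splitting, with no frequency filter, for
$$
\partial_t u=i\Delta u+i\lambda|u|^pu
$$
on $\R^d$ and $\T^d$, where $d\ge1$ and the even integer $p\ge2$ are arbitrary. Take any function in $H^s$, $0<s\le1$, and randomize its Fourier phases. We prove that, almost surely, the scheme is bounded in $L^\infty$ on some time interval for all step sizes $\tau\le 1$ at once. It converges in $L^2$ with every order below $(1+s)/2$ on $\R^d$ and with order $s/2$ on $\T^d$, and neither exponent can be raised. In particular, for almost every $H^1(\R^d)$ datum the order is arbitrarily close to one, even for energy-supercritical $p$. If $s$ is subcritical, the convergence holds on the whole lifespan of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be $\R^d$ or $\T^d=(\R/2\pi\mathbb Z)^d$. We are interested in the Cauchy problem
\begin{equation}\label{nls}
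\left\{\begin{array}{l}
\partial_t u=i\Delta u+f(u),\qquad f(u)=i\lambda|u|^pu,\\
u(x,0)=\phi(x),\qquad x\in X,
\end{array}\right.
\end{equation}
with $\lambda\in\{-1,1\}$. Its linear and nonlinear parts have the explicit flows $S(t)\phi=e^{it\Delta}\phi$ and $\mathcal N(t)\phi=e^{i\lambda t|\phi|^p}\phi$. Alternating them with a step $\tau>0$ gives the Lie approximation
\begin{equation}\label{lie}
Z_\tau(n\tau)=\big(S(\tau)\mathcal N(\tau)\big)^n\phi .
\end{equation}
Both flows preserve the $L^2$ norm. However, $\mathcal N(\tau)$ is not Lipschitz on $L^2$, and the Strichartz estimates fail when $S(t)$ is sampled at the times $n\tau$. For rough data it has therefore become usual, following Ignat \cite{I}, to study a \emph{filtered} scheme, which discards the frequencies $|\xi|\gtrsim\tau^{-1/2}$ at each step. Some of the known orders of convergence in $L^2$ are as follows.
\begin{itemize}
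\item (Lubich \cite{L}; Eilinghoff, Schnaubelt and Schratz \cite{ESS}) Let $d\le3$ and $p=2$. The Strang splitting has order $2$ for $H^4$ data, and \eqref{lie} has order $1$ for $H^2$ data.
\item (Choi and Koh \cite{CK}) Let $0<p<4/d$, or $1\le p<4/(d-2)_+$. The filtered scheme has order $1/2$ for $H^1(\R^d)$ data. For $d\le3$ and $p<4/d$ it also converges for $L^2$ data \cite{CKK}.
\item (Ostermann, Rousset and Schratz \cite{ORS2}; Ji and Ostermann \cite{JO}) Let $p=2$. The filtered scheme has order $s/2$ for data in $H^s(\T)$, $0<s<1$, and order $1/2$ for data in $H^1(\T^3)$.
\item (Ostermann, Rousset and Schratz \cite{ORS1}) Let $p=2$. A filtered Fourier integrator has orders $5/6$, $3/4$, $2/3$ for $H^1(\R^d)$ data with $d=1,2,3$, up to a logarithm when $d=3$.
\item (Li, Wang, Wu and Yao \cite{LWWY}) For the defocusing cubic equation with $H^1(\T^3)$ data, a splitting with random substeps and a cutoff at frequency $\tau^{-1}$ has mean square order $1$.
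\end{itemize}
In all these results the regularity of the data exceeds the scaling exponent $s_c=\frac d2-\frac2p$. For $H^1$ data this is the condition that $p$ be energy-subcritical. Such a condition is natural for theorems about all data, since \eqref{nls} is ill-posed in $H^s(\R^d)$ for $0<s<s_c$ \cite{CCT}. Also, the results for rough data concern modified schemes.

Our purpose is to remove both the filter and the condition $s>s_c$, at the price of a null set of data. Throughout the paper,
$$
d\ge1,\qquad p\in\{2,4,6,\dots\},\qquad 0<s\le1 .
$$
Fix functions $\phi_k\in L^2(X)$, $k\in\mathbb Z^d$, such that
\begin{equation}\label{data}
\operatorname{supp}\widehat{\phi_k}\subset k+[-1,1]^d,\qquad \sum_k\langle k\rangle^{2s}\|\phi_k\|_{L^2}^2<\infty .
\end{equation}
Let the $\omega_k$ be independent and uniformly distributed on the unit circle, and put
$$
\phi^\omega=\sum_k\omega_k\phi_k .
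$$
For example, the $\phi_k$ may be the Fourier projections of any $\phi\in H^s$ to the unit cubes centered at $k$. Then $|\widehat{\phi^\omega}|=|\widehat\phi|$, so no Sobolev regularity is gained.

A \emph{bounded solution} on $[0,T]$ is a function $u\in C([0,T];L^2)\cap L^\infty([0,T]\times X)$ satisfying
\begin{equation}\label{duh-u}
u(t)=S(t)\phi+\int_0^tS(t-r)f(u(r))\,dr .
\end{equation}
By Gronwall's inequality there is at most one. Our main result is the following.

\begin{thm}\label{main}
For almost every $\omega$ there is $T>0$ such that \eqref{nls} with datum $\phi^\omega$ has a bounded solution $u$ on $[0,T]$, and
\begin{equation}\label{rate}
\max_{0\le n\tau\le T}\|Z_\tau(n\tau)-u(n\tau)\|_{L^2(X)}\le C(\omega,T,\alpha)\,\tau^{\alpha}\qquad\text{for all }\tau\in(0,1].
\end{equation}
Here $\alpha$ is any number below $\frac{1+s}2$ if $X=\R^d$, and $\alpha=\frac s2$ if $X=\T^d$.
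\end{thm}

In the subcritical range $T$ need not be small.

\begin{thm}\label{long}
Suppose that $s>s_c$. For almost every $\omega$, the conclusion of Theorem \ref{main} holds for every $T$ smaller than the lifespan $T_{\max}(\phi^\omega)$ of the $H^s$ solution.
\end{thm}

For instance, \eqref{lie} converges on every finite time interval for the defocusing cubic equation on $\T^3$ and almost every finite energy datum. The two exponents are optimal.

\begin{thm}\label{sharp}
Let $\alpha_*=\frac{1+s}2$ if $X=\R^d$ and $\alpha_*=\frac s2$ if $X=\T^d$. There are $(\phi_k)$ satisfying \eqref{data}, a constant $c>0$ and steps $\tau_j\to0$ such that, for every $\omega$, every small $T>0$ and all large $j$,
$$
\max_{0\le n\tau_j\le T}\|Z_{\tau_j}(n\tau_j)-u(n\tau_j)\|_{L^2(X)}\ge c\,\tau_j^{\alpha_*}|\log\tau_j|^{-5}.
$$
\end{thm}

\begin{rem}
The null set does not depend on $\tau$, so resonant step sizes are included. One may replace the $\omega_k$ in Theorems \ref{main} and \ref{long} by independent standard complex Gaussians, as in the usual Wiener randomization: condition on their moduli, after which \eqref{data} holds almost surely. We do not treat non-polynomial nonlinearities, spatial discretization, or the endpoint $\alpha=\frac{1+s}2$ on $\R^d$.
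\end{rem}

As in \cite{I,CK}, we compare \eqref{duh-u} with a Duhamel formula for the scheme. Put $[r]=[r]_\tau=\tau\lfloor r/\tau\rfloor$ and $f_\tau=(\mathcal N(\tau)-I)/\tau$. Then
\begin{equation}\label{duh-z}
Z_\tau(t)=S(t)\phi+\int_0^tS(t-[r])f_\tau\big(Z_\tau([r])\big)\,dr
\end{equation}
holds for $t=n\tau$, and we use it to define $Z_\tau(t)$ for all $t\ge0$.

For Theorem \ref{long} we need the deterministic theory. It is proved by a contraction argument based on multilinear estimates, which also gives the analytic dependence on the data.

\begin{theoremalpha}[See \cite{CW} for $\R^d$ and \cite{B1,BD} for $\T^d$]\label{lwp}
Let $s'>\max\{s_c,0\}$. Then \eqref{nls} is locally well-posed in $H^{s'}(X)$, and the lifespan of a given datum does not decrease when $s'$ is lowered within this range. For each $T$ the set $\{\phi:T_{\max}(\phi)>T\}$ is open in $H^{s'}$. On it the map $\phi\mapsto u\in C([0,T];H^{s'})$ is real analytic and commutes with translations.
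\end{theoremalpha}

Convergence follows from stability in $L^\infty$ by a short deterministic argument. The same argument supplies the exact solution when Theorem \ref{lwp} does not apply.

\begin{thm}\label{rel}
Let $\phi\in H^s$ and $0<\tau_0\le1$. Suppose that
\begin{equation}\label{stab}
\|Z_\tau\|_{L^\infty([0,T]\times X)}\le R\qquad\text{for all }\tau\in(0,\tau_0].
\end{equation}
Then there is a bounded solution $u$ on $[0,T]$ with $|u|\le R$. For $t\le T$ and $\tau\le\tau_0$,
$$
\|Z_\tau(t)\|_{H^s}+\|u(t)\|_{H^s}+\tau^{-s/2}\|Z_\tau(t)-u(t)\|_{L^2}\le C(R,T)\|\phi\|_{H^s}.
$$
\end{thm}

The main work is to prove \eqref{stab}.

\begin{thm}\label{thm-stab}
For almost every $\omega$, the scheme with datum $\phi^\omega$ has the following properties.
\begin{itemize}
\item[(i)] There are $T,R>0$ such that \eqref{stab} holds with $\tau_0=1$.
\item[(ii)] If $s>s_c$ and $T<T_{\max}(\phi^\omega)$, there are $\tau_0,R>0$ such that \eqref{stab} holds.
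\end{itemize}
\end{thm}

We add the frequencies of the datum one block at a time. A block reaching up to frequency $N$ is smaller in $L^2$ than a negative power of $N$, but Bernstein's inequality would lose $N^{d/2}$ in passing to $L^\infty$. We reduce this loss to $N^{o(1)}$. The induction hypothesis is a bound for a family of complex data, so that Cauchy's estimates make the scheme almost a polynomial of low degree in the phases above a frequency $N^{o(1)}$. Translations only rotate these phases. Hence the mean square of the polynomial cannot concentrate in space, and hypercontractivity turns this into a pointwise bound. The induction uses no dispersive estimate, so the sampling of time does no harm. On $\R^d$, the same polynomial structure leads to a bilinear estimate that gains half an order.

The probabilistic Cauchy theory goes back to Bourgain \cite{B2} and Burq and Tzvetkov \cite{BT}. On $\R^d$ the cubic equation is treated in \cite{BOP1,BOP2,CFU}, above regularity thresholds depending on $d$. On $\T^d$, Deng, Nahmod and Yue \cite{DNY} treat all even $p$ for Gaussian data with power law coefficients, down to negative regularity after renormalization. These works concern the equation and not its discretization. Expanding each block around the solution built from the earlier blocks is an idea of \cite{Br,DNY}, and expansions of high order are used in \cite{BOP2,CFU}. The rapidly growing scales and shrinking complex domains are borrowed from KAM theory. Theorem \ref{sharp} exploits step size resonances of the kind found by Weideman and Herbst \cite{WH}.

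Section \ref{s2} collects preliminary estimates, and Section \ref{s3} proves Theorem \ref{rel}. Section \ref{s4} contains the passage from $L^2$ to $L^\infty$. In Section \ref{s5} we prove Theorem \ref{thm-stab}, which settles Theorems \ref{main} and \ref{long} on $\T^d$. The case of $\R^d$ is completed in Section \ref{s6}, and Theorem \ref{sharp} is proved in Section \ref{s7}.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $(\Omega,\PP)$ is the product space of the phases $\omega_k$.
\item Constants $C$ may depend on $d,p,s,s'$, the sequence $(\phi_k)$, the bound $R$, and an upper bound $T_1$ for $T$. They do not depend on $\tau_0\le1$ or on $T\le T_1$. The same applies to the phrases ``$N$ large'' and ``$j$ large''.
\item $Y=(0,\tau_0]\times[0,T]$ is the set of pairs $(\tau,t)$. Distance and measure on $Y$ refer to the coordinates $(\tau/\tau_0,t/T)$.
\item For $W$ on $Y\times X$ we write $\|W\|_{Y,r}=\sup_Y\|W(\tau,t)\|_{L^r(X)}$. The H\"older norm of $C^{1/4}(Y\times X)$ is $\|W\|_{Y,*}$.
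\item A function \emph{has frequency at most $N$} if its Fourier transform vanishes outside $[-2N,2N]^d$. On $\T^d$, integrals in $\xi$ are sums.
\item $\sigma=d+4$ and $A=(d+2)(\sigma+2)$.
\end{itemize}

\section{Preliminary lemmas}\label{s2}

Weissler \cite{W} proved that the Poisson operator of radius $(q-1)^{-1/2}$ is a contraction from $L^2$ to $L^q$ on the circle. By Minkowski's inequality this extends to products of circles and to Hilbert space values, and gives the following.

\begin{thm}\label{hyp}
Let $P(\omega)=\sum_n\omega^nP_n$ be a trigonometric polynomial in finitely many phases, with coefficients in a Hilbert space, where $\omega^n=\prod\omega_k^{n_k}$ and $|n|=\sum|n_k|\le M$. Then for $q\ge2$,
$$
(\E\|P\|^q)^{1/q}\le(q-1)^{M/2}(\E\|P\|^2)^{1/2}.
$$
\end{thm}

Next is a sampled form of Bourgain's bilinear estimate \cite{B3}. Let $\nu$ be the measure $dt+\tau\sum_n\delta_{n\tau}$ on $[0,T]$.

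\begin{lem}\label{bil}
Let $K,\mu\ge1$. Suppose that the Fourier supports of $a,b\in L^2(\R^d)$ lie in cubes of side $K$ and are at distance at least $\mu$. Then
$$
\int\|S(t)a\,S(t)b\|_{L^2}^2\,d\nu(t)\le CK^{d+1}(\mu^{-1}+\tau)\|a\|_{L^2}^2\|b\|_{L^2}^2 .
$$
\end{lem}

\begin{proof}
Normalize $a$ and $b$ in $L^2$. Let $m(t)$ be the integrand and $\delta\ge\mu$ the distance between the supports. If $\delta\le C_dK$, Bernstein's inequality $m\le CK^d$ suffices.

Otherwise we may assume that $\xi_1-\eta_1\gtrsim\delta$ on the two supports. For fixed $\xi'=(\xi_2,\dots,\xi_d)$, the map $(\xi_1,\eta)\mapsto(\xi+\eta,|\xi|^2+|\eta|^2)$ is injective with Jacobian $\gtrsim\delta$. Plancherel's theorem, followed by the Cauchy--Schwarz inequality in $\xi'$, gives $\|m\|_{L^1(\R)}\le CK^{d-1}/\delta$. The time frequencies of $m$ are
$$
|\xi|^2-|\tilde\xi|^2+|\eta|^2-|\tilde\eta|^2=(\xi-\tilde\xi)\cdot(\xi+\tilde\xi-\eta-\tilde\eta)=O(K\delta),\qquad \xi+\eta=\tilde\xi+\tilde\eta .
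$$
Thus $\|m'\|_{L^1}\le CK\delta\|m\|_{L^1}\le CK^d$. Finally, $\tau\sum_nm(n\tau)\le\|m\|_{L^1}+\tau\|m'\|_{L^1}$.
\end{proof}

We now make the scheme holomorphic by treating $u$ and $\bar u$ as independent. For $U=(u,v)$ set $S(t)U=(e^{it\Delta}u,e^{-it\Delta}v)$ and
$$
F_\tau(U)=\frac1\tau\Big(\big(e^{i\lambda\tau(uv)^{p/2}}-1\big)u,\ \big(e^{-i\lambda\tau(uv)^{p/2}}-1\big)v\Big).
$$
Since $p$ is even, $F_\tau(U)$ is entire in $(\tau,U)$. Also $F_\tau(0)=0$. For $\Phi\in H^\sigma(X;\C^2)$ define $Z[\Phi]$ on $Y\times X$ by
$$
Z[\Phi]=S(t)\Phi+I(Z[\Phi]),\qquad I(V)(\tau,t)=\int_0^tS(t-[r])F_\tau\big(V(\tau,[r])\big)\,dr .
$$
This is a finite explicit recursion in the algebra $H^\sigma$. So for each $(\tau,t)$ the map $\Phi\mapsto Z[\Phi]$ is entire on $H^\sigma$ and commutes with translations. We call $\Phi$ \emph{real} if $\Phi=(\phi,\bar\phi)$. In that case $Z[\Phi]=(Z_\tau,\overline{Z_\tau})$.

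\begin{lem}\label{det}
Let $N$ be large, and let $\Phi$ have frequency at most $N$ and $\|\Phi\|_{L^2}\le C$.
\begin{itemize}
\item[(i)] If $\|Z[\Phi]\|_{Y,\infty}\le R$, then $\|Z[\Phi]\|_{Y,2}\le C$ and
$$
\sup_Y\|Z[\Phi]\|_{H^\sigma}+\|Z[\Phi]\|_{Y,*}\le CN^\sigma .
$$
\item[(ii)] If $V:Y\to L^2$ satisfies $\|V\|_{Y,\infty}\le R$ and $\|V-S(t)\Phi-I(V)\|_{Y,2}\le N^{-A}$, then
$$
\|Z[\Phi]\|_{Y,\infty}\le\|V\|_{Y,\infty}+N^{-1}.
$$
\end{itemize}
\end{lem}

\begin{proof}
Write $Z=Z[\Phi]$.

(i) For $|U|\le R$ we have $|F_\tau(U)|\le C|U|$ and Moser's inequality $\|F_\tau(U)\|_{H^\sigma}\le C\|U\|_{H^\sigma}$. Gronwall's inequality gives the $L^2$ and $H^\sigma$ bounds. Hence $\nabla Z$ and $\partial_tZ$ are bounded by $CN^\sigma$ in $L^2\cap L^\infty$, and $r\mapsto S(-r)F_\tau(Z(\tau',r))$ is $CN^\sigma$-Lipschitz in $L^2$. To compare two steps $\tau<\tau'=\tau+\delta$ we use
\begin{equation}\label{floor}
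\int_0^T\big|[r]_\tau-[r]_{\tau'}\big|\,dr\le C\delta^{1/2}.
\end{equation}
Indeed, the integrand is at most $\tau'$, so we may assume $\tau'>2\delta^{1/2}$, and then $\tau\ge\tau'/2$. The intervals $[n\tau,n\tau')$ with $n\le T/\tau$ have total length at most $\delta T^2/\tau^2$, and outside them the integrand is at most $T\delta/\tau$. The integral is therefore at most $C\delta/\tau\le C\delta^{1/2}$.

Since $|F_\tau(U)-F_{\tau'}(U)|\le C\delta|U|$, Gronwall's inequality and \eqref{floor} give
$$
\|Z(\tau,t)-Z(\tau',t)\|_{L^2}\le CN^\sigma\delta^{1/2}.
$$
We conclude by $\|g\|_{L^\infty}^2\le C\|g\|_{L^2}\|g\|_{H^\sigma}$.

(ii) Fix $\tau$ and suppose that $|Z(\tau,k\tau)|\le R+1$ whenever $k\tau<t$. By Gronwall's inequality, $\|Z(\tau,t)\|_{H^\sigma}\le CN^\sigma$ and $\|(Z-V)(\tau,t)\|_{L^2}\le CN^{-A}$. Averaging over a ball of radius $h=N^{-\sigma-2}$, we get
$$
|Z(\tau,t,x)|\le\|V\|_{Y,\infty}+Ch^{-d/2}N^{-A}+ChN^\sigma\le\|V\|_{Y,\infty}+N^{-1}.
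$$
The claim follows by induction on the time steps.
\end{proof}

\section{The $L^2$ convergence of $Z_\tau$ under $L^\infty$ stability}\label{s3}

\begin{proof}[Proof of Theorem \ref{rel}]
On the disc $|v|\le R$ the functions $f_\tau$ are uniformly Lipschitz, vanish at $0$, and satisfy $|f_\tau(v)-f(v)|\le C\tau|v|$. Since $0<s\le1$, it follows that $\|f_\tau(Z_\tau)\|_{H^s}\le C\|Z_\tau\|_{H^s}$. Then \eqref{duh-z} and Gronwall's inequality give the $H^s$ bound for $Z_\tau$.

The function $S(-t)Z_\tau(t)$ is Lipschitz in $L^2$, and $\|(S(t)-I)g\|_{L^2}\le2|t|^{s/2}\|g\|_{H^s}$. So $Z_\tau(t)$, and then $S(-t)f_\tau(Z_\tau(t))$, are H\"older continuous of exponent $s/2$ in $L^2$. Therefore $Z_\tau$ satisfies \eqref{duh-u} up to an $L^2$ error $C\tau^{s/2}\|\phi\|_{H^s}$. By Gronwall's inequality,
$$
\|Z_\tau(t)-Z_{\tau'}(t)\|_{L^2}\le C\tau^{s/2}\|\phi\|_{H^s}\qquad(\tau'\le\tau).
$$
The limit $u$ as $\tau'\to0$ has all the stated properties.
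\end{proof}

For finer estimates we introduce the quadrature error
$$
\cE_\tau(t;u)=\int_0^t\Big(S(-[r])f(u([r]))-S(-r)f(u(r))\Big)\,dr .
$$
Subtracting \eqref{duh-u} from \eqref{duh-z} gives
$$
S(-t)(Z_\tau-u)(t)=\cE_\tau(t;u)+\int_0^tS(-[r])\big(f_\tau(Z_\tau)-f(u)\big)([r])\,dr .
$$
Let $e_\tau(t)=\max_{n\tau\le t}\|(Z_\tau-u)(n\tau)\|_{L^2}$. Under \eqref{stab} we obtain
\begin{align}
e_\tau(T)&\le C\Big(\sup_{t\le T}\|\cE_\tau(t;u)\|_{L^2}+\tau\Big),\label{up}\\
\|\cE_\tau(t;u)\|_{L^2}&\le C\big(e_\tau(t)+\tau t\big)\qquad\text{for }t=n\tau\le T.\label{down}
\end{align}

\section{More lemmas for random data}\label{s4}

Fix $s'\in[0,s)$ and put $\gamma=(s-s')/4$. Let $N_b=2^{2^b}$, and divide $\mathbb Z^d$ into the blocks
$$
B_0=\{|k|_\infty\le N_0\},\qquad B_b=\{N_{b-1}<|k|_\infty\le N_b\}\quad(b\ge1).
$$
Let $\cF_j$ be the $\sigma$-algebra generated by the phases in $B_0,\dots,B_j$.

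We embed the datum in a complex family. The parameter $\theta=(c,(\zeta_b,a_b)_{b\ge0})$, with $\zeta_b\in\C$ and $c,a_b\in\C^d$, ranges over the polydisc
$$
D=\{|c|_\infty<1,\ |\zeta_b|<N_b^\gamma,\ |a_b|_\infty<N_b^{-1}\}
$$
or one of its dilates $\varepsilon D$. Define
$$
\Phi_b(\theta,\omega)=(1+\zeta_b)\sum_{k\in B_b}\Big(\omega_ke^{ik\cdot(a_b-c)}\phi_k(\cdot+c),\ \bar\omega_ke^{-ik\cdot(a_b-c)}\bar\phi_k(\cdot+c)\Big)
$$
and $\Phi_{\le j}=\sum_{b\le j}\Phi_b$. Translation by a complex $c$ means the Fourier multiplier $e^{i\xi\cdot c}$. Thus $\Phi_{\le j}$ is holomorphic in $\theta$ and depends on $O(j)$ of its coordinates. For $\theta=0$ it is the real datum obtained by truncating $\phi^\omega$. The factors $e^{\pm ik\cdot a_b}$ and $e^{i(\xi\mp k)\cdot c}$ are bounded on the relevant supports, and $N_{b-1}=N_b^{1/2}$. So \eqref{data} gives
\begin{equation}\label{block}
\|\Phi_b(\theta,\omega)\|_{H^{s'}}\le CN_b^{\gamma-(s-s')/2}=CN_b^{-\gamma},\qquad\theta\in D.
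\end{equation}

At \emph{level} $j$ we write $N=N_j$ and
\begin{gather*}
\ell=\ell(j)=j-\lfloor\log_2j\rfloor,\qquad \varepsilon_j=N^{-1/j^2},\qquad \Lambda=N^{1/j^3},\\
M=j^5,\qquad \rho=\frac{\varepsilon_j}{2N_\ell},\qquad K=\rho^{-2}.
\end{gather*}
The function $\ell(j)$ is nondecreasing, and $N^{1/j}\le N_\ell\le N^{2/j}$. The symbol $N^{o(1)}$ refers to $j\to\infty$, and $N^{-\infty}$ denotes a quantity that is eventually below every fixed negative power of $N$. Both are uniform in $\theta,\omega,\tau,t$. Since $\log_2N=2^j$,
$$
\Lambda+K+j^{CM}=N^{o(1)},\qquad (8/\Lambda)^M+e^{-\rho K}=N^{-\infty}.
$$

The phases in $B_0,\dots,B_\ell$ are called \emph{low}, and those in $B_{\ell+1},\dots,B_j$ \emph{high}. The high phases form a torus $\Omega'$. We write $\E'$ and $\PP'$ for integration over $\Omega'$ with the low phases fixed. An event $G\in\cF_j$ is \emph{thick} if $\PP'(G^c)\le N^{-j}$ at every point of $G$.

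For a monomial $\omega^n$ in the high phases put $k(n)=\sum_kn_kk$. Let $\cH=L^2(\Omega'\times X)$, and let $\Pi$ be the orthogonal projection of $\cH$ onto
$$
\cH(M,K)=\Big\{\sum_{|n|\le M}\omega^nV_n:\ \operatorname{supp}\widehat{V_n}\subset k(n)+[-K,K]^d\Big\}.
$$

Finally, let $E\in\cF_\ell$. A family $W(\theta,\omega)$ of functions on $Y\times X$ is \emph{admissible on $E$} if it is jointly measurable and
$$
W(\theta,\omega)=\mathcal W\big(\Phi_{\le j-1}(\theta,\omega),\Phi_j(\theta,\omega)\big),\qquad\theta\in\varepsilon_{j-1}D,\quad\omega\in E.
$$
Here, for each $(\tau,t)$, we require $\mathcal W$ to be a holomorphic $H^\sigma$-valued map that commutes with translations. It is defined on an open set of pairs of functions of frequency at most $N$.

\begin{lem}\label{key}
Fix $A'\ge1$ and let $j$ be large. Let $W$ be admissible on $E$ and $\varepsilon_j\le\varepsilon\le\varepsilon_{j-1}$. There is an event $\cB(W,\varepsilon)\in\cF_j$ of probability at most $N^{-j^4}$ with the following property. Suppose that $G\subset E$ is thick, that $N^{-A'}\le\beta\le N^{A'}$, and that
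$$
\|W(\theta,\omega)\|_{Y,2}\le\beta,\qquad\|W(\theta,\omega)\|_{Y,*}\le N^{A'}\qquad(\theta\in\varepsilon D,\ \omega\in G).
$$
Then
\begin{equation}\label{key1}
\|W(\theta,\omega)\|_{Y,\infty}\le N^{o(1)}\beta\qquad\big(\theta\in\varepsilon\Lambda^{-1}D,\ \omega\in G\setminus\cB(W,\varepsilon)\big).
\end{equation}
Moreover, for all $(\tau,t)$ and all low phases,
\begin{equation}\label{key2}
\big\|(I-\Pi)\big(\mathbf 1_GW(0,\cdot)\big)\big\|_{\cH}\le N^{-\infty}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} We approximate $W$ by a polynomial. Let $\theta\in2\varepsilon\Lambda^{-1}D$, $|z|\le\Lambda/8$, and $y\in\C^d$ with $|y|_\infty\le\rho$. Define $\theta(z,y)$ by the replacements
$$
1+\zeta_b\to z(1+\zeta_b)\quad(\ell<b\le j),\qquad a_b\to a_b+y\quad(b\le\ell),\qquad c\to c+y .
$$
Then $\theta(z,y)\in\varepsilon D$. For $a_b$ and $c$ this follows from the choice of $\rho$. For $b>\ell$ we have $\varepsilon N_b^\gamma\ge N^{\gamma/j-1/j^2}\ge\Lambda$, and hence $|z(1+\zeta_b)-1|\le1+\frac38\varepsilon N_b^\gamma<\varepsilon N_b^\gamma$. Set
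$$
P(\theta,y,\omega)=\sum_{m=0}^M\frac1{m!}\partial_z^mW(\theta(z,y),\omega)\Big|_{z=0}=\sum_{|n|\le M}\omega^nP_n(\theta,y).
$$
The second form holds because the $m$-th term is $m$-linear in the high blocks, with coefficients depending only on the low phases. The polynomial $P$ is defined for every $\omega\in E$. For $\omega\in G$, Cauchy's estimates in $z$ give
\begin{equation}\label{cauchy}
\|P(\theta,y,\omega)\|_{Y,2}\le2\beta,\qquad\|W(\theta,\omega)-P(\theta,0,\omega)\|_{Y,r}\le N^{-\infty}\quad(r=2,\infty).
\end{equation}

\textbf{Step 2.} We show that $\E'|P|^2$ does not concentrate. Fix $(\tau,t)$ and the low phases of a point of $G$. By thickness, the Cauchy--Schwarz inequality and Theorem \ref{hyp} with $q=4$,
\begin{equation}\label{off}
\E'\big(\mathbf 1_{G^c}\|P\|_{L^2}^2\big)\le3^MN^{-j/2}\,\E'\|P\|_{L^2}^2 .
\end{equation}
The factor on the right is below $1/2$. Together with \eqref{cauchy}, this gives
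\begin{equation}\label{mean}
\sum_n\|P_n(\theta,y)\|_{L^2}^2=\E'\|P\|_{L^2}^2\le8\beta^2 .
\end{equation}
For real $y$, let $\omega^y$ be obtained by multiplying each high phase $\omega_k$ by $e^{ik\cdot y}$. For every $b\le j$,
$$
\Phi_b(\theta(z,0),\omega)(\cdot+y)=\Phi_b(\theta(z,y),\omega^y).
$$
Since $\mathcal W$ commutes with translations, $P(\theta,0,\omega)(\cdot+y)=P(\theta,y,\omega^y)$. Equivalently,
$$
\widehat{P_n}(\theta,y)(\xi)=e^{i(\xi-k(n))\cdot y}\,\widehat{P_n}(\theta,0)(\xi).
$$
On bounded sets of $\xi$ both sides are holomorphic in $y$, so the identity holds for complex $y$. Taking $y=\pm i\rho e_1,\dots,\pm i\rho e_d$ in \eqref{mean}, we find
\begin{equation}\label{weight}
\sum_n\int e^{2\rho|\xi-k(n)|_\infty}\big|\widehat{P_n}(\theta,0)(\xi)\big|^2\,d\xi\le C\beta^2 .
\end{equation}
In particular $\|(I-\Pi)P(0,0,\cdot)\|_\cH\le Ce^{-\rho K}\beta$. With \eqref{cauchy}--\eqref{mean}, this proves \eqref{key2}. For low phases that do not occur in $G$, \eqref{key2} is trivial.

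By Fourier inversion and the Cauchy--Schwarz inequality, \eqref{weight} also gives
\begin{equation}\label{point}
\sup_x\E'|P(\theta,0,\omega)(x)|^2\le\sum_n\|P_n(\theta,0)\|_{L^\infty}^2\le C\rho^{-d}\beta^2 .
\end{equation}

\textbf{Step 3.} We prove \eqref{key1}. Let $q=j^7$, and let $J(\omega)$ be the average of $\int_{Y\times X}|P(\theta,0,\omega)|^q$ over the $O(j)$ relevant coordinates of $\theta\in2\varepsilon\Lambda^{-1}D$. Define
$$
\cB(W,\varepsilon)=\{\omega\in E:\ J>\Lambda^q\,\E'J\}.
$$
This event does not depend on $G$ or $\beta$, and its probability is at most $\Lambda^{-q}=N^{-j^4}$. At points of $G$, Theorem \ref{hyp} applied for each $x$, together with \eqref{mean} and \eqref{point}, gives
$$
(\E'J)^{1/q}\le Cq^{M/2}\rho^{-d/2}\beta=N^{o(1)}\beta .
$$
If $\theta\in\varepsilon\Lambda^{-1}D$, the mean value inequality on the polydisc $\theta+\varepsilon\Lambda^{-1}D$ gives $\int_{Y\times X}|P(\theta,0,\omega)|^q\le C^jJ$. Hence $\|P(\theta,0,\omega)\|_{L^q(Y\times X)}\le N^{o(1)}\beta$ on $G\setminus\cB(W,\varepsilon)$. Average $W$ over a ball of radius $h=N^{-8A'}$ in $Y\times X$ and use \eqref{cauchy}:
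$$
\|W(\theta,\omega)\|_{Y,\infty}\le h^{1/4}N^{A'}+N^{-\infty}+Ch^{-(d+2)/q}N^{o(1)}\beta\le N^{o(1)}\beta .\qedhere
$$
\end{proof}

\section{Almost sure $L^\infty$ stability of $Z_\tau$}\label{s5}

For given $T$ and $\tau_0$, let $H_j(R)\in\cF_j$ be the event that
$$
\|Z[\Phi_{\le j}(\theta,\omega)]\|_{Y,\infty}\le R\qquad\text{for all }\theta\in\varepsilon_jD .
$$
We first show that stability at one high level passes to all later levels.

\begin{prop}\label{ind}
Let $j_0$ be large in terms of $R$ and $T_1$. Suppose that $E\in\cF_{\ell(j_0)}$ and $\cB_{j_0}\in\cF_{j_0}$ satisfy
$$
E\setminus\cB_{j_0}\subset H_{j_0}(R),\qquad\PP(\cB_{j_0})\le N_{j_0}^{-j_0^3/2}.
$$
Then there are decreasing events $G_j\subset E\cap H_j(R+1)$, $j>j_0$, such that $G_j$ is thick at level $j$ and $\PP(E\setminus\bigcap_jG_j)\le N_{j_0}^{-1}$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We define the events. Fix an integer $m_0\ge2A/\gamma$. At level $j>j_0$ put
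$$
w_m=\frac1{m!}\partial_z^mZ[\Phi_{\le j-1}+z\Phi_j]\Big|_{z=0},\qquad0\le m\le m_0 .
$$
These families are admissible on $\Omega$. Since $j$ is large, $\varepsilon_{j-1}\Lambda^{-m_0}\ge\varepsilon_j$. Set $\cB_i=\emptyset$ for $i<j_0$ and, for $j>j_0$,
$$
\cB_j=\bigcup_{m=1}^{m_0}\cB(w_m,\varepsilon_{j-1}\Lambda^{1-m}),\qquad
\mathcal C_j=\Big\{\PP'\Big(\bigcup_{\ell(j)<i\le j}\cB_i\Big)>N_j^{-j}\Big\}\in\cF_{\ell(j)}.
$$
Let $G_{j_0}=E\setminus\cB_{j_0}$ and $G_j=G_{j-1}\setminus(\cB_j\cup\mathcal C_j)$.

Since $\ell$ is nondecreasing, $G_j$ is obtained by removing $\bigcup_{\ell(j)<i\le j}\cB_i$ from an event in $\cF_{\ell(j)}$ that is disjoint from $\mathcal C_j$. So $G_j$ is thick.

We have $\PP(\cB_i)\le N_i^{-i^3/2}$ for all $i$. If $\ell(j)<i\le j$, then $i\ge j/2$ and $N_i\ge N_j^{1/j}$, so this is at most $N_j^{-j^2/16}$. Markov's inequality gives $\PP(\mathcal C_j)\le jN_j^{j-j^2/16}\le N_j^{-1}$. Summation yields the stated probability bound.

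\textbf{Step 2.} Put $R_j=R+3\sum_{j_0<i\le j}N_i^{-\gamma/2}\le R+1$. It remains to show that $G_j\subset H_j(R_j)$. This holds for $j_0$. Assume it for $j-1$, and let $\omega\in G_j$. Then $\|w_0\|_{Y,\infty}\le R_{j-1}$ on $\varepsilon_{j-1}D$.

For $|z|\le N^{-A}$, Lemma \ref{det}(ii) with $V=w_0$ bounds $Z[\Phi_{\le j-1}+z\Phi_j]$ by $R+2$. Lemma \ref{det}(i) and Cauchy's formula then give the crude estimate
\begin{equation}\label{crude}
\|w_m\|_{Y,*}\le CN^{\sigma+mA}\qquad\text{on }\varepsilon_{j-1}D .
\end{equation}
We claim that, for all $\omega\in G_j$ and $1\le m\le m_0$,
\begin{equation}\label{wm}
\begin{aligned}
\|w_m\|_{Y,2}&\le CN^{-\gamma(m+1)/2}&&\text{on }\varepsilon_{j-1}\Lambda^{1-m}D,\\
\|w_m\|_{Y,\infty}&\le N^{-\gamma m/2}&&\text{on }\varepsilon_{j-1}\Lambda^{-m}D .
\end{aligned}
\end{equation}
Differentiating the Duhamel formula shows that
$$
w_m(t)=\delta_{m1}S(t)\Phi_j+\int_0^tS(t-[r])\big(F_\tau'(w_0)w_m+g_m\big)([r])\,dr,
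$$
where
$$
g_m=\sum_{l=2}^m\frac1{l!}\sum_{\substack{m_1+\dots+m_l=m\\ m_i\ge1}}F_\tau^{(l)}(w_0)(w_{m_1},\dots,w_{m_l}).
$$
Suppose that \eqref{wm} holds for all smaller indices. Placing one factor in $L^2$ and the others in $L^\infty$ gives $\|g_m\|_{Y,2}\le CN^{-\gamma(m+1)/2}$. Gronwall's inequality, with \eqref{block} when $m=1$, gives the first line of \eqref{wm}. Now apply Lemma \ref{key} with $G=G_j$, using \eqref{crude}. The spare factor $N^{-\gamma/2}$ absorbs the loss $N^{o(1)}$, and we get the second line.

\textbf{Step 3.} Let $\theta\in\varepsilon_jD$ and $V(z)=\sum_{m=0}^{m_0}z^mw_m$. The residual
$$
V(z)-S(t)(\Phi_{\le j-1}+z\Phi_j)-I(V(z))
$$
is holomorphic in $z$ and vanishes to order $m_0+1$ at $0$. By \eqref{wm}, for $|z|\le N^{\gamma/2}/2$ we have $\|V(z)\|_{Y,\infty}\le R+2$, and the residual has $\|\cdot\|_{Y,2}$ norm at most $C$. By the Schwarz lemma, its norm at $z=1$ is at most $C(2N^{-\gamma/2})^{m_0+1}\le N^{-A}$. Lemma \ref{det}(ii) gives
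$$
\|Z[\Phi_{\le j}]\|_{Y,\infty}\le R_{j-1}+2N^{-\gamma/2}+N^{-1}\le R_j .\qedhere
$$
\end{proof}

To start the induction we compare the scheme with a continuous flow $\cU$ on an event $E$. The choice depends on the part of Theorem \ref{thm-stab} being proved.

\emph{Case} (i). Take $s'=0$, $E=\Omega$, and $\cU[\Phi]=S(t)\Phi$ on the time interval $[0,1]$.

\emph{Case} (ii). Take $\max\{s_c,0\}<s'<s$, and fix $T$ and $v\in H^{s'}$ with $T_{\max}(v)>T$. The space $H^{s'}(X;\C^2)$ is the complexification of the real data. By Theorem \ref{lwp}, the map $(\phi,\bar\phi)\mapsto(u,\bar u)$ extends to a bounded holomorphic map $\cU$ from a ball $\mathbf B_{4r}$ of radius $4r$ about $(v,\bar v)$ into $C([0,T];L^2)$. Constants may now depend on this ball. Set
$$
E=\{\omega:\ \Phi_{\le j_1}(0,\omega)\in\mathbf B_r\},
$$
with $j_1$ large. By \eqref{block} and the Schwarz lemma,
$$
\|\Phi_{\le j}(\theta,\omega)-\Phi_{\le j_1}(0,\omega)\|_{H^{s'}}\le C(\varepsilon_{j_1}+N_{j_1}^{-\gamma})<r\qquad(j\ge j_1,\ \theta\in\varepsilon_{j_1}D).
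$$
So all these data lie in $\mathbf B_{2r}$ when $\omega\in E$. Since $H^{s'}$ is separable, countably many such events $E$ cover $\{\omega:T_{\max}(\phi^\omega)>T\}$.

\begin{lem}\label{base}
In either case there are events $\cB_i'\in\cF_i$, for $i$ large, with $\PP(\cB_i')\le N_i^{-i^4}$ and the following property. For every large $j_2$ there is $R$ such that
$$
|\cU[\Phi_{\le j}(\theta,\omega)]|\le R\qquad\text{if }j\ge j_2,\quad\theta\in\varepsilon_jD,\quad\omega\in E\setminus\bigcup_{j_2<i\le j}\cB_i' .
$$
Also $\cU[\Phi_{\le j}]$ is bounded by $CN_j^\sigma$ in $H^\sigma$, and in Case {\rm(ii)} it solves the Duhamel equation with nonlinearity $F_0$.
\end{lem}

\begin{proof}
Consider Case (ii) first. A nonempty open convex set that is invariant under $(u,v)\mapsto(\bar v,\bar u)$ contains real data, and holomorphic identities on it follow from those for real data. Hence $\cU[\Phi(\cdot+y)]=\cU[\Phi](\cdot+y)$ for real $y$, whenever both data are in $\mathbf B_{4r}$.

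If $\Phi\in\mathbf B_{3r}$ has frequency at most $N$, its complex translates with $|y|\le(CN)^{-1}$ stay in $\mathbf B_{4r}$. As in \eqref{weight}, it follows that $e^{|\xi|/(CN)}\widehat{\cU[\Phi]}$ is bounded in $L^2$. So $\cU[\Phi]$ is bounded by $CN^\sigma$ in $H^\sigma$, and $\cU$ is holomorphic into $C([0,T];H^\sigma)$ on these data. The Duhamel equation extends to them from the real data, and gives $\|\cU[\Phi]\|_{Y,*}\le CN^{\sigma(p+1)}$. In Case (i) the same bounds are immediate.

Now $W_i=\cU[\Phi_{\le i}]-\cU[\Phi_{\le i-1}]$, which does not depend on $\tau$, is admissible on $E$ at every large level $i$. The event $E$ is thick, because $E\in\cF_{\ell(i)}$. Since $\cU$ is Lipschitz (on $\mathbf B_{2r}$ in Case (ii)), \eqref{block} gives $\|W_i\|_{Y,2}\le CN_i^{-\gamma}$. Put $\cB_i'=\cB(W_i,\varepsilon_{i-1})$. By Lemma \ref{key}, $|W_i|\le N_i^{-\gamma/2}$ for $\theta\in\varepsilon_iD$ and $\omega\in E\setminus\cB_i'$. Summing in $i$ proves the lemma with $R=CN_{j_2}^\sigma$.
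\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Choose $j_2$ large, then $R$ from Lemma \ref{base}, and then $j_0$ large in terms of $R$ and $j_2$. Set
$$
E_0=E\setminus\bigcup_{j_2<i\le\ell(j_0)}\cB_i',\qquad\cB_{j_0}=\bigcup_{\ell(j_0)<i\le j_0}\cB_i' .
$$
Then $E_0\in\cF_{\ell(j_0)}$ and $\PP(\cB_{j_0})\le N_{j_0}^{-\ell(j_0)^4/j_0}\le N_{j_0}^{-j_0^3/2}$.

For $\omega\in E_0\setminus\cB_{j_0}$ and $\theta\in\varepsilon_{j_0}D$, use $V=\cU[\Phi_{\le j_0}]$ in Lemma \ref{det}(ii). In Case (i) the residual is at most $CT$, and we take $\tau_0=1$ and $T$ small. In Case (ii) it is at most $CN_{j_0}^\sigma\tau_0$, and we take $\tau_0$ small. In both cases it is then below $N_{j_0}^{-A}$, so that $E_0\setminus\cB_{j_0}\subset H_{j_0}(R+1)$. The size of $j_0$ required in Proposition \ref{ind} is not affected by shrinking $T$ or $\tau_0$. That proposition provides
\begin{equation}\label{good}
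\text{thick events }G_j\subset H_j(R+2)\quad(j>j_0),\qquad G_\infty=\bigcap_jG_j,
\end{equation}
with $\PP(E\setminus G_\infty)\le N_{j_2}^{-1}$.

Let $\omega\in G_\infty$ and take $\theta=0$. The map $\mathcal N(\tau)$ is continuous on $L^2$. So for fixed $(\tau,t)$ the schemes with truncated data converge in $L^2$ to the scheme with datum $\phi^\omega$, which therefore satisfies \eqref{stab} with bound $R+2$. As $j_2\to\infty$, the sets $G_\infty$ cover $E$ up to a null set. This proves (i). For (ii), let $T$ run over the positive rationals, and $E$ over a countable cover of $\{T_{\max}(\phi^\omega)>T\}$.
\end{proof}

In Case (ii), the bounded solution of Theorem \ref{rel} coincides with the solution of Theorem \ref{lwp}, since both are $L^2$ limits of the bounded solutions with truncated data. For $\tau>\tau_0$, \eqref{rate} is trivial because the scheme conserves the $L^2$ norm. Thus Theorems \ref{main} and \ref{long} are proved with $\alpha=s/2$.

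\section{The improved $L^2$ convergence for the case $X=\R^d$}\label{s6}

We work at level $j$ with the low phases fixed. For $V(t)=S(t)v(t)$ with values in $\cH$, define
$$
\tn{V}^2=\|v(0)\|_\cH^2+\int_0^T\|v'(t)\|_\cH^2\,dt .
$$
Let $\cH_0=\cH((p+1)M,(p+1)K)$. This space is invariant under Fourier multipliers in $x$, and it contains $f(V)$ for every $V\in\cH(M,K)$. For $V\in\cH_0$ put
$$
\langle V\rangle(x)=\big(\E'|V(x)|^2\big)^{1/2}=\Big(\sum_n|V_n(x)|^2\Big)^{1/2}.
$$
Bernstein's inequality and Theorem \ref{hyp} give, for each fixed $q<\infty$,
\begin{equation}\label{bern}
\|\langle V\rangle\|_{L^\infty}\le N^{o(1)}\|V\|_\cH,\qquad(\E'|V(x)|^q)^{1/q}\le N^{o(1)}\langle V\rangle(x).
\end{equation}

\begin{lem}\label{quad}
Suppose that $V$ takes values in $\cH(M,K)$ and that $\tn{(1-\Delta)^{s/2}V}\le C$. Then
$$
\|\cE_\tau(t;V)\|_\cH\le N^{o(1)}\tau^{(1+s)/2}\qquad(N^{-1}\le\tau\le1,\ t\le T).
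$$
\end{lem}

\begin{proof}
\textbf{Step 1.} If $V_1,V_2$ take values in $\cH_0$ and their spatial Fourier supports are at distance at least $\mu\ge1$, then
\begin{equation}\label{bil2}
\iint\langle V_1\rangle^2\langle V_2\rangle^2\,dx\,d\nu\le N^{o(1)}(\mu^{-1}+\tau)\tn{V_1}^2\tn{V_2}^2 .
\end{equation}
For free solutions, apply Lemma \ref{bil} to each pair of coefficients and sum. The general case follows by Minkowski's inequality from
$$
\langle V_i(t)\rangle\le\langle S(t)v_i(0)\rangle+\int_0^T\langle S(t)v_i'(r)\rangle\,dr .
$$

\textbf{Step 2.} By duality it suffices to estimate $\int_0^t(g([r])-g(r))\,dr$, where
$$
g(t)=\E'\int f(V)\overline{V_0}\,dx,\qquad V_0=S(t)v_0,\quad v_0\in\cH_0,\quad\|v_0\|_\cH=1 .
$$
The integrand has $p+2$ factors, namely $V_0$ and $V_1=\dots=V_{p+1}=V$, and half of them are conjugated. Their frequencies satisfy
\begin{equation}\label{mom}
\sum_i\iota_i\xi_i=0,\qquad\text{where }\iota_i=\pm1,\quad\sum_i\iota_i=0 .
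\end{equation}
If the points $\xi_i$ have diameter $\delta$, then they contain two disjoint pairs, each at distance at least $\delta/(4p)$. To see this, let $|\xi_a-\xi_b|=\delta$. We are done unless the other $p$ points lie within $\delta/(4p)$ of one of them, say $\eta$. In that case \eqref{mom} shows that $|\xi_a-\eta|$ and $|\xi_b-\eta|$ differ by at most $\delta/4$, so both are at least $3\delta/8$. We then pair $\xi_a$ and $\xi_b$ with two of the other points.

Fix a large $C_0=C_0(d,p)$. For dyadic $\mu\ge1$, let $\Sigma_\mu$ be the union of the products $Q_0\times\dots\times Q_{p+1}$ of dyadic cubes of side $\mu$ whose centers have diameter at most $C_0\mu$. These sets increase to the whole space. Let $\mathcal T_1$ consist of the products of unit cubes forming $\Sigma_2$. For $\mu\ge2$, let $\mathcal T_\mu$ consist of the products of cubes of side $\mu$ forming $\Sigma_{2\mu}\setminus\Sigma_\mu$. This partition splits $g=\sum_\mu g_\mu$, where $g_\mu$ is a sum over $\mathcal T_\mu$ with $V_i$ replaced by its Fourier projection $P_{Q_i}V_i$. Each cube occurs in $O(1)$ elements of $\mathcal T_\mu$.

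\textbf{Step 3.} For $\mu\ge2$, a contributing element of $\mathcal T_\mu$ has two disjoint pairs of cubes at distance at least $\mu$. Use H\"older's inequality in $\omega$ and the second estimate in \eqref{bern}. Then apply \eqref{bil2} to the two pairs, and the first estimate in \eqref{bern} to the other factors. This bounds the $L^1(\nu)$ norm of the term by
$$
N^{o(1)}(\mu^{-1}+\tau)\prod_i\tn{P_{Q_i}V_i}.
$$
For $\mu=1$ the same bound follows from \eqref{bern} alone. When $\mu\ge2$, one pair avoids the index $0$, and one of its cubes is at distance at least $\mu/2$ from the origin. This gains a factor $\mu^{-s}$. Summing over $\mathcal T_\mu$ by the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{high}
\int|g_\mu|\,d\nu\le N^{o(1)}(\mu^{-1}+\tau)\mu^{-s}.
\end{equation}

Next we differentiate $g_\mu$, using $\partial_tV_i=i\Delta V_i+S(t)v_i'$. By \eqref{bern}, the terms containing $v_i'$ contribute $N^{o(1)}$ to $\int|g_\mu'|\,dt$. By \eqref{mom}, the Laplacians produce the symbol
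$$
\sum_i\iota_i|\xi_i|^2=\sum_i\iota_i|\xi_i-\eta|^2,
$$
where $\eta$ is the center of $Q_0$. Each summand on the right is a multiplier of size $O(\mu^2)$ acting on a single factor. The proof of \eqref{high} therefore gives
\begin{equation}\label{low}
\int_0^T|g_\mu'|\,dt\le N^{o(1)}\mu^{1-s}\qquad(\mu\le\tau^{-1/2}).
\end{equation}
The quadrature error of $g_\mu$ is at most $\tau\int|g_\mu'|\,dt$, and also at most $\int|g_\mu|\,d\nu$. By \eqref{high} and \eqref{low}, the total is at most
$$
N^{o(1)}\Big(\sum_{\mu\le\tau^{-1/2}}\tau\mu^{1-s}+\sum_{\mu>\tau^{-1/2}}(\mu^{-1}+\tau)\mu^{-s}\Big)\le N^{o(1)}\tau^{(1+s)/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{long} for $X=\R^d$]
Fix a rational $\alpha\in(0,\frac{1+s}2)$. It suffices to prove \eqref{rate} almost surely on each set $G_\infty$ in \eqref{good}. For $\omega\in G_j$, let $u_j$ be the bounded solution whose datum is $\phi^\omega$ truncated at level $j$, given by Theorem \ref{rel}. Set $u_j=0$ outside $G_j$, and let $V=\Pi u_j$.

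The projection $\Pi$ commutes with Fourier multipliers, and $f(u_j)$ is bounded in $H^s$. So $V$ satisfies the hypothesis of Lemma \ref{quad}. By Lemma \ref{det}(i), we may apply \eqref{key2} to $W=Z[\Phi_{\le j}]$ with $\varepsilon=\varepsilon_j$ and $G=G_j$. Letting the step tend to zero there gives
$$
\sup_{t\le T}\|V(t)-u_j(t)\|_\cH\le N^{-\infty}.
$$
For each fixed $q\in[2,\infty)$, both $V(t)$ and $u_j(t)$ are bounded by $N^{o(1)}$ in $L^q(\Omega'\times\R^d)$; for $V$ this is \eqref{bern}. Interpolation and H\"older's inequality give $\|f(V)-f(u_j)\|_\cH\le N^{-\infty}$. Hence
$$
\|\cE_\tau(t;V)-\cE_\tau(t;u_j)\|_\cH\le N^{-\infty}.
$$

Let $N^{-s}\le\tau\le N^{-s/2}$. The function $\cE_\tau(t;V)$ is a polynomial of degree at most $(p+1)M$ in the high phases. Combine Lemma \ref{quad} with Theorem \ref{hyp} and Markov's inequality, for an arbitrarily large fixed $q$. After integration in the low phases this gives, for each such $\tau$ and each $t\le T$,
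$$
\PP\big(\|\cE_\tau(t;u_j)\|_{L^2}>2\tau^\alpha\big)\le N^{-\infty}.
$$
By \eqref{floor} and the bound $\|u_j\|_{H^\sigma}\le CN^\sigma$, the function $\cE_\tau(t;u_j)$ is H\"older continuous in $(\tau,t)$ with exponent $1/2$ and constant $CN^\sigma$. So it is enough to control it on a net of $N^{O(1)}$ points. By the Borel--Cantelli lemma, almost surely, for all large $j$,
$$
\|\cE_\tau(t;u_j)\|_{L^2}\le3\tau^\alpha\qquad(N_j^{-s}\le\tau\le N_{j-1}^{-s},\ t\le T).
$$
On $G_\infty$, Gronwall's inequality gives $\|u(t)-u_j(t)\|_{L^2}\le CN_j^{-s}\le C\tau$. Thus $\|\cE_\tau(t;u)\|_{L^2}\le C\tau^\alpha$ for all small $\tau$, and \eqref{up} yields \eqref{rate}. The remaining steps are covered by enlarging the constant.
\end{proof}

\section{Optimality of the convergence rates}\label{s7}

\begin{proof}[Proof of Theorem \ref{sharp}]
On $\R^d$, let $\psi\ne0$ be a real Schwartz function with Fourier support in $[-\frac14,\frac14]^d$. On $\T^d$, let $\psi=1$. For a small $\eta>0$ put $\kappa_j=(10p)^j$ and $b_j=\eta j^{-2}\kappa_j^{-s}$. The datum
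$$
\phi^\omega=\omega_0\psi+\sum_{j\ge1}\omega_{\kappa_je_1}b_je^{i\kappa_jx_1}\psi
$$
satisfies \eqref{data}. It is bounded in the Banach algebra $\mathcal A$ with norm $\int\langle\xi\rangle^s|\widehat g(\xi)|\,d\xi$, on which $S(t)$ is an isometry. So on a time interval independent of $\omega$, both $u$ and all the $Z_\tau$ are bounded in $\mathcal A\subset L^\infty$, and $\|u(t)-S(t)\phi^\omega\|_{\mathcal A}\le Ct$.

Let $j$ be large, $\kappa=\kappa_j$ and $\tau=\tau_j=\pi/\kappa^2$. With $\chi=e^{-i\kappa x_1}\psi$, set
$$
g(t)=\int f(u(t))\overline{S(t)\chi}\,dx=\int f(S(t)\phi^\omega)\overline{S(t)\chi}\,dx+O(t\kappa^{-s}).
$$
Expand the last integral. A term vanishes unless the signed sum of its frequencies $\kappa_i$ equals $-\kappa_j$. By uniqueness of expansions in base $10p$ with digits of modulus at most $p+1$, it must contain the conjugate of the $j$-th wave. The terms containing any further wave with $i\ge1$ add up to $O(\eta b_j)$. Writing $\psi_t=S(t)\psi$, we obtain
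$$
g(t)=b_j\Big(\frac{i\lambda p}2\,\omega_0^2\,\bar\omega_{\kappa e_1}\,e^{2i\kappa^2t}\,\Gamma(t)+O(\eta)+O(tj^2/\eta)\Big),
$$
where
$$
\Gamma(t)=\int|\psi_t|^{p-2}\psi_t^2(x)\,\overline{\psi_t}(x-2\kappa te_1)\,\overline{\psi_t}(x+2\kappa te_1)\,dx,\qquad\Gamma(0)=\int|\psi|^{p+2}>0 .
$$
On $\T^d$ the function $\Gamma$ is constant. On $\R^d$ we have $\Gamma(t)=\Gamma(0)+O(\kappa t)$.

Let $t_j$ be the largest multiple of $\tau$ not exceeding $j^{-3}$ on $\T^d$, or $j^{-3}\kappa^{-1}$ on $\R^d$. The choice of $\tau$ gives
$$
\int_0^{t_j}e^{2i\kappa^2[r]}\,dr=t_j,\qquad\int_0^{t_j}e^{2i\kappa^2r}\,dr=0 .
$$
Hence, if $\eta$ is small and $j$ is large,
$$
\|\psi\|_{L^2}\|\cE_\tau(t_j;u)\|_{L^2}\ge\Big|\int_0^{t_j}\big(g([r])-g(r)\big)\,dr\Big|\ge c\,b_jt_j .
$$
Since $\tau=o(b_j)$, \eqref{down} shows that $e_\tau(t_j)\ge c\,b_jt_j$. This is at least $cj^{-5}\kappa^{-s}$ on $\T^d$ and at least $cj^{-5}\kappa^{-1-s}$ on $\R^d$. As $\kappa\sim\tau^{-1/2}$, $j\sim|\log\tau|$ and $t_j\to0$, the theorem follows.
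\end{proof}

\end{document}
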